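# Sinai's walk and 1/f noise

Claude

*Autonomous unpublished manuscript*

**Summary.** Marinari, Parisi, Ruelle and Windey predicted in 1983 that the trajectory of Sinai's walk is a $1/f$ noise, up to a logarithmic factor. We prove this for the spectrum averaged over the environment. The factor is $(\log f)^2$, with an explicit constant in the non-arithmetic case. Without the average, the prediction fails: the spectrum behaves like $f^{-\alpha}$ with a random exponent $\alpha<1$. We compute the law of this exponent and give an integral test for the almost sure upper envelope.

## 1 Introduction

### 1.1 Sinai's walk

Let $\omega=(\omega_x,\,x\in\mathbb Z)$ be i.i.d. with law $P$. Given $\omega$, the walk $(X_n)$ starts at $0$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Expectations over the environment, over the walk, and over both are written $E$, $E_\omega$ and $\mathbb E$. Put $\eta_x=\log\frac{1-\omega_x}{\omega_x}$. We assume that, for some $\delta>0$,
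$$\delta\le\omega_0\le1-\delta\ \text{ a.s.},\qquad E\eta_0=0,\qquad \sigma^2:=E\eta_0^2>0. \tag{1.1}$$
The potential is defined by $V(0)=0$ and $V(x)-V(x-1)=\eta_x$. Its steps are bounded by $L=\log\frac{1-\delta}\delta$.

Sinai [18] showed that $X_n$ is of order $(\log n)^2$. Golosov [10] found that the walk stays at a tight distance from the bottom of a valley of $V$. Seen from this bottom, the potential converges to the *infinite valley* $W$, which is $V$ conditioned to be positive on $x<0$ and nonnegative on $x>0$. The walk in the potential $W$ has the reversible probability measure
$$\nu(x)=\frac{e^{-W(x-1)}+e^{-W(x)}}{2Z},\qquad Z=\sum_xe^{-W(x)}.$$
For the model on a half-line, Gantert, Peres and Shi [9] describe the local times in terms of $\nu$, and Comets, Loukianov and Loukianova [4] describe the environment seen from the walker when $\eta_0$ is arithmetic. Bovier and Faggionato [2] relate the small eigenvalues of the generator to the valleys of $V$.

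### 1.2 The 1/f prediction

The periodogram of the walk at frequency $\theta\in(0,\pi)$ is
$$I_N(\theta)=\frac1N\Big|\sum_{n=0}^{N-1}X_ne^{in\theta}\Big|^2.$$
The power spectrum is the limit of its mean as $N\to\infty$. A signal is called a $1/f$ noise if its spectrum is roughly $1/\theta$ near $0$; see Dutta and Horn [6].

Marinari, Parisi, Ruelle and Windey [13, 14] proposed random walk in a random potential as a mechanism for such noise. From a scaling argument and simulations, they predicted a spectrum of order $|\log\theta|^k/\theta$. Reading Sinai's scale $X_n^2\approx(\log n)^4$ at $n=1/\theta$ suggests $k=4$. Dean, Iorio, Marinari and Oshanin [5] studied sample-to-sample fluctuations of the spectrum in a periodic potential. They left the distribution of the $1/f$ amplitude in Sinai's original model for later work. We know of no rigorous result on either question.

The closest work is in the physics literature. Laloux and Le Doussal [11] and Le Doussal, Monthus and Fisher [12] argue that averaged thermal fluctuations are dominated by rare valleys with two almost equally low wells. Their argument gives a thermal variance of order $(\log n)^3$. This two-well picture is theirs, and we prove a form of it at a single frequency.

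### 1.3 The spectrum of Sinai's walk

Let $\mathcal P$ be the transition operator of the walk in $W$, and let $\mathcal L=I-\mathcal P$, a self-adjoint operator on $L^2(\nu)$. Let $m$ be the spectral measure of $\mathcal L$ for the function $\iota(x)=x$. The stationary walk in $W$ has spectral density
$$S_W(\theta)=\int_{[0,2]}\frac{\lambda(2-\lambda)}{\lambda^2+4(1-\lambda)\sin^2(\theta/2)}\,m(d\lambda). \tag{1.2}$$
Although Sinai's walk is not stationary, this is also its spectrum. Assumption (1.1) is in force in all statements.

**Theorem 1.1.** *Fix $\theta\in(0,\pi)$. As $N\to\infty$, $E_\omega I_N(\theta)$ converges in law to $S_W(\theta)$, and*
$$\mathbb E I_N(\theta)\longrightarrow S(\theta):=ES_W(\theta)<\infty.$$

**Theorem 1.2.** *As $\theta\to0$, we have $S(\theta)\asymp(\log\theta)^2/\theta$. If $\eta_0$ is non-arithmetic, that is, not supported by $a\mathbb Z$ for any $a>0$, then*
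$$S(\theta)\sim\frac{8\pi}{15\,\sigma^4}\,\frac{(\log\theta)^2}{\theta}.$$

**Theorem 1.3.** *(i) As $\theta\to0$, the ratio $\log S_W(\theta)/\log(1/\theta)$ converges in law to a random variable $\alpha$ with*
$$P\{\alpha\le\gamma\}=\Big(\frac{3\gamma}{2+\gamma^3}\Big)^2,\qquad0\le\gamma\le1.$$

*(ii) Let $\varphi:[1,\infty)\to(0,\infty)$ be nonincreasing. The event*
$$\big\{S_W(\theta)\ge\theta^{-1+\varphi(\log(1/\theta))}\ \text{for some arbitrarily small }\theta\big\}$$
*has probability $0$ if $\int_1^\infty\varphi(h)\,dh/h<\infty$, and probability $1$ otherwise.*

So the prediction is correct on average, with $k=2$. For a given valley, however, there is no $1/f$ amplitude. Almost surely, $\theta S_W(\theta)$ tends to $0$ faster than every power of $1/|\log\theta|$, although the exponent in (i) has upper limit $1$. The proposal of [13, 14] also concerns potentials in higher dimension, which we do not treat.

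Section 2 contains estimates on the valley and a decomposition of the spectrum over the edges of $\mathbb Z$. In Section 3 we state two propositions and deduce the theorems from them. The propositions are proved in Sections 4 and 5. Positive constants $c,C$ may change from line to line.

## 2 Preliminaries

### 2.1 The infinite valley

In this subsection $(V_n)$ is a walk with steps distributed as $\eta_0$ or as $-\eta_0$, started from $z\ge0$ under $P_z$. It is killed at time $\zeta$, which is either the first $n\ge1$ with $V_n<0$ or the first with $V_n\le0$. Let $T_A=\min\{n:V_n\ge A\}$.

The function $U(z)=z-E_zV_\zeta\in[z,z+L]$ is harmonic for the killed walk. Optional stopping gives
$$\frac{U(z)}{A+2L}\le P_z\{T_A<\zeta\}\le\frac{U(z)}A,\qquad0\le z<A. \tag{2.1}$$
Hence $U$ is nondecreasing, and $U(z)\asymp1+z$ because $U(0)>0$. Let $P_z^\uparrow$ be the Doob transform by $U$.

The halves $W^\pm(n)=W(\pm n)$ of the infinite valley are independent, with laws $P_0^\uparrow$. For $W^+$ one uses steps $\eta_0$ and killing in $(-\infty,0)$. For $W^-$ one uses steps $-\eta_0$ and killing in $(-\infty,0]$. The following facts are classical; see in particular [1, 3].

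**Lemma 2.1.**

1. *Under $P_0^\uparrow$, the path stopped at $T_A$ has density $1+O(1/A)$ with respect to $P_0\{\cdot\mid T_A<\zeta\}$.*
2. *Let $1\le r<z<A$. The $P_z^\uparrow$-probability of visiting $[0,r]$ is at most $Cr/z$. The probability of doing so before $T_A$ is at most $C\frac rz\frac{A-z+L}{A-r}$, and is at least $c\frac rz\frac{A-z}{A-r+L}$ if $r\ge2L$.*
3. *For $j\ge1$, the $P_z^\uparrow$-probability of more than $uj^2$ visits to $[0,j]$ is at most $Ce^{-cu}$, uniformly in $z$.*
4. *For fixed $z$, the process $V_{\lfloor A^2t/\sigma^2\rfloor}/A$ converges under $P_z^\uparrow$ to a three-dimensional Bessel process started at $0$. Moreover $\sigma^2T_A/A^2$ converges, with all moments, to its hitting time $\mathsf T$ of $1$.*
5. *$P_z^\uparrow\{V-z\text{ is never killed},\ V-z\in\cdot\}=\frac{U(0)}{U(z)}P_0^\uparrow\{\cdot\}$.*

*Proof.* At a stopping time $\tau$, the Doob transform has density $U(V_\tau)\mathbf 1_{\{\tau<\zeta\}}/U(z)$. This gives (1), and with the gambler's ruin estimate it gives (2). Taking $\tau=T_A$ and letting $A\to\infty$ gives (5).

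From any point of $[i,i+1]$, the walk has probability at least $c/(i+1)$ to leave this interval in boundedly many steps and then be killed before returning. Since $U$ varies by a bounded factor on the interval, the mean number of visits to it under $P_z^\uparrow$ is at most $C(i+1)$. Summing over $i$ and using the Markov property gives (3).

By (3), reaching $\varepsilon A$ takes time $O(\varepsilon^2A^2)$. From there, Donsker's theorem and $U(z)\sim z$ give the convergence in (4). The moments converge by (3). $\square$

From $Ee^{-s\mathsf T}=\sqrt{2s}/\sinh\sqrt{2s}$ we get $E\mathsf T=1/3$ and $E\mathsf T^2=7/45$. For an independent copy $\mathsf T'$, therefore,
$$E(\mathsf T+\mathsf T')^2=8/15. \tag{2.2}$$

Let $n(j)=\#\{x:W(x)\le j\}$. By (3), $\|n(j)\|_{L^p(P)}\le C_pj^2$, and almost surely $n(j)=O(j^3)$. By (2) and Borel–Cantelli, for large $j$ neither half returns to $[0,j]$ after reaching $j^3$. Thus $W(x)\ge|x|^{1/10}$ for large $|x|$. In particular $1\le Z<\infty$ and $\iota\in L^2(\nu)$.

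### 2.2 Quenched spectral estimates

Write $h=\log(1/\theta)$, with $\theta$ small, and set
$$k(u)=\frac u{1+u^2},\qquad Q(f)=\langle f,k(\mathcal L/\theta)f\rangle_\nu,\qquad F=Q(\iota).$$
The map $Q^{1/2}$ is a continuous seminorm which vanishes on constants.

We identify the edge $\{x,x+1\}$ with $x$. Its conductance is $c_x=e^{-W(x)}/(2Z)$, so that
$$\mathcal E(f):=\langle f,\mathcal Lf\rangle=\sum_xc_x\big(f(x+1)-f(x)\big)^2.$$
In particular $\int\lambda\,dm=1/2$.

The denominator in (1.2) equals $(\lambda^2+\theta^2)(1+O(\theta))$. Hence
$$\theta S_W(\theta)=(1+O(\theta))\int(2-\lambda)k(\lambda/\theta)\,dm.$$
Splitting at $\lambda=\varepsilon$ gives $\int\lambda k(\lambda/\theta)\,dm\le\varepsilon F+\theta/(2\varepsilon)$. Also
$$S_W(\theta)\ge\tfrac14\big(\|\iota\|^2-\|\mathcal P\iota\|^2\big)\ge\delta/2.$$
Taking $\varepsilon=\sqrt\theta$ and then $\varepsilon=1$, we obtain, with deterministic constants,
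$$\theta S_W(\theta)=(2+O(\sqrt\theta))F+O(\sqrt\theta),\qquad cF\le\theta S_W(\theta)\le CF. \tag{2.3}$$

If $f$ has finite support and mean zero, summation by parts and Cauchy–Schwarz give
$$\|f\|_{-1}^2:=\|\mathcal L^{-1/2}f\|^2\le\sum_x\frac{J_f(x)^2}{c_x},\qquad J_f(x)=\sum_{y>x}f(y)\nu(y). \tag{2.4}$$

We now expand $\iota$ in a Haar basis adapted to $W$. For an edge $x$, put
$$l=\max\{y<x:W(y)\ge W(x)\},\qquad r=\min\{y>x:W(y)>W(x)\},\qquad\ell_x=r-l.$$
Consider the sets of vertices $I_x^-=(l,x]$, $I_x^+=(x,r]$ and $I_x=(l,r]$, and define
$$p_x=\nu(I_x^+\mid I_x),\qquad\rho_x=\frac{\nu(I_x^-)\nu(I_x^+)}{\nu(I_x)},\qquad D_x=\nu(\iota\mid I_x^+)-\nu(\iota\mid I_x^-)\in[1,\ell_x],$$
$$f_x=D_x\big(\mathbf 1_{I_x^+}-p_x\mathbf 1_{I_x}\big).$$
Each $I_x^\pm$ is a singleton or is of the form $I_y$, and the $I_x$ exhaust $\mathbb Z$. So the $f_x$ are orthogonal, and
$$\iota-\nu(\iota)=\sum_xf_x,\qquad\|f_x\|^2=\langle\iota,f_x\rangle=D_x^2\rho_x.$$

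The edge $x$ separates two wells, and the higher one has its bottom at
$$b_x^*=\max\Big\{\min_{l<y\le x}W(y),\ \min_{x\le y<r}W(y)\Big\}.$$
Define
$$Y_x=b_x^*+|W(x)-b_x^*-h|=\max\{W(x)-h,\ h-W(x)+2b_x^*\}.$$
Thus $Y_x$ is small when both wells are low and the barrier between them is close to $h$. Note that $Y_x\ge|W(x)-h|$ and $Y_0=h$.

**Lemma 2.2.** *For every edge $x$,*
$$Q(f_x)\le2\ell_x^5e^{-Y_x},\qquad F\ge\frac{e^{-Y_x}}{18Z\ell_x}.$$
*Moreover, for $0\le y\le h$,*
$$\sum_{x:\,Y_x\ge y}Q(f_x)^{1/2}\le Ce^{-y/2}\,\Xi_h,\qquad\Xi_h:=\sum_{j\ge1}n(j)^{7/2}e^{-j/h}. \tag{2.5}$$

*Proof.* The definitions give $e^{-b_x^*}/(4Z)\le\rho_x\le\ell_xe^{-b_x^*}/Z$.

The function $f_x$ jumps only across the edges $l,x,r$, and $c_l,c_r\le c_x$. Its current $J_{f_x}$ vanishes outside $(l,r)$ and is at most $D_x\rho_x$ in absolute value. Inside $(l,r)$, all conductances are at least $c_x$. Hence
$$\mathcal E(f_x)\le2D_x^2c_x,\qquad\|f_x\|_{-1}^2\le\ell_xD_x^2\rho_x^2/c_x.$$
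Since $k(u)\le\min(u,1/u)$, we have $Q(f_x)\le\min\{\mathcal E(f_x)/\theta,\ \theta\|f_x\|_{-1}^2\}$. This is the first bound.

Since $1/k(u)=u+1/u$, Cauchy–Schwarz gives
$$\langle\iota,f_x\rangle^2\le F\,\big(\mathcal E(f_x)/\theta+\theta\|f_x\|_{-1}^2\big).$$
Therefore $1/F\le2c_x/(\theta\rho_x^2)+\theta\ell_x/c_x\le18Z\ell_xe^{Y_x}$.

Finally, at most $n(j)$ edges have $W(x)\in[j-1,j)$. For these, $\ell_x\le2n(j)$ and $Y_x\ge j-1-h$. If also $Y_x\ge y$, then
$$e^{-Y_x/2}\le e^{-y(1/2-1/h)}e^{-Y_x/h}\le Ce^{-y/2}e^{-j/h}.$$
Summing gives (2.5). $\square$

By Section 2.1, $\|\Xi_h\|_{L^2(P)}\le Ch^8$, and almost surely $\Xi_h=O(h^{12})$.

## 3 Resonant edges and proof of the theorems

Put $K=(\log h)^2$. Call an edge $x$ *resonant* if $Y_x\le K$, and let
$$g=\sum_{x\text{ resonant}}f_x.$$
Our first proposition evaluates the mean contribution of these edges.

**Proposition 3.1.** *As $h\to\infty$, we have $EQ(g)\asymp h^2$. If $\eta_0$ is non-arithmetic, then $EQ(g)\sim\frac{4\pi}{15\sigma^4}h^2$.*

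The second is a variant of the results of [9, 4]. We include a proof because we need it on the whole line and for non-arithmetic laws. Let $\tau_x$ denote the shift, and let $\tilde\omega$ be the environment with potential $W$.

**Proposition 3.2.** *For every continuous function $q$ on $[\delta,1-\delta]^{\mathbb Z}$,*
$$\frac1N\sum_{n<N}E_\omega\,q(\tau_{X_n}\omega)\ \longrightarrow\ \sum_x\nu(x)\,q(\tau_x\tilde\omega)\qquad\text{in law.}$$

*Proof of Theorem 1.1.* Let $z=e^{i\theta}$, and let $\mathcal P_\omega$ be the transition operator in the environment $\omega$. Since $\mathcal P_\omega^2(x,x)\ge\delta$, we can write $\mathcal P_\omega^2=\delta I+(1-\delta)\mathcal P'$ with $\mathcal P'$ a Markov operator. As $|1-\delta z^2|>1-\delta$, the inverse
$$(I-z\mathcal P_\omega)^{-1}=(I+z\mathcal P_\omega)\big((1-\delta z^2)I-(1-\delta)z^2\mathcal P'\big)^{-1}$$
is a series of finite-range operators which converges on $\ell^\infty$, uniformly in $\omega$.

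Put $d(x)=2\omega_x-1$ and
$$G=\frac{\iota+z(I-z\mathcal P_\omega)^{-1}d}{1-z}.$$
Then $(I-z\mathcal P_\omega)G=\iota$, so
$$\sum_{n<N}z^nX_n=G(0)-z^NG(X_N)+\sum_{n=1}^Nz^n\big(G(X_n)-\mathcal P_\omega G(X_{n-1})\big).$$
The last sum is a martingale. Its increments have conditional variances $q(\tau_{X_{n-1}}\omega)$, where
$$q(\omega)=\omega_0(1-\omega_0)|G(1)-G(-1)|^2$$
is bounded and continuous.

We check that the boundary terms do not contribute. Suppose that $V(v)-V(u)\ge3\log N$ for some $0\le u<v\le N^{1/3}$. An excursion from $u$ then reaches $v+1$ with probability at most $N^{-3}$. So the walk passes $v$ by time $N$ with probability at most $N^{-2}$. Cutting into blocks of length $(\log N)^2$ shows that such $u,v$ exist except with probability $\exp(-cN^{1/3}/\log^2N)$. The same holds on the left. Thus $\mathbb EX_N^2=O(N^{2/3})$, and
$$E_\omega I_N(\theta)-\frac1N\sum_{n<N}E_\omega\,q(\tau_{X_n}\omega)\to0\quad\text{in }L^1(P).$$

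In the environment $\tilde\omega$, the spectral theorem gives
$$\sum_x\nu(x)q(\tau_x\tilde\omega)=\|G\|^2-\|\mathcal PG\|^2=S_W(\theta).$$
Proposition 3.2 and the boundedness of $q$ complete the proof. $\square$

*Proof of Theorem 1.2.* By (2.5) and the triangle inequality,
$$\big|(EF)^{1/2}-(EQ(g))^{1/2}\big|\le Ch^8e^{-K/2}\to0.$$
Apply Proposition 3.1 and (2.3). $\square$

*Proof of Theorem 1.3.* Let $Y(h)=\min_xY_x\le h$. A minimizing edge has $W(x)\le2h$, hence $\ell_x\le2n(2h)$. Lemma 2.2 and (2.3) give, almost surely,
$$\log S_W(\theta)=h-Y(h)+O(\log h). \tag{3.1}$$
Write $M(u,v)=\max_{[u,v]}W$. Then
$$Y(h)=\min_{u\le v}\ \max\big\{M(u,v)-h,\ \ h-M(u,v)+2\max(W(u),W(v))\big\}. \tag{3.2}$$
Indeed, given $u\le v$, take for $x$ the leftmost maximizer in $[u,v]$. Conversely, given $x$, take for $u,v$ the two minimizers defining $b_x^*$.

*Part (i).* An optimal pair in (3.2) satisfies $W(u),W(v)\le Y(h)\le h$. By Lemma 2.1, the set $\{W\le h\}$ has diameter $O(h^2)$ in probability. On compact intervals, the right side of (3.2) is continuous for the uniform norm. Hence $Y(h)/h$ converges in law to $\mathcal Y$, the same functional with $h=1$ evaluated at a two-sided three-dimensional Bessel process $w$. By (3.1), $\alpha=1-\mathcal Y$.

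Fix $y\in(0,1)$, and put $\gamma=1-y$ and $A=1+y$. Split each component of $\{w\le A\}$ at its minimum into two arms, each read starting from the minimum. Call an arm *bad* if it contains a point $t$ followed by a point $v$ with $w(t)-2w(v)\ge\gamma$. By (3.2), $\mathcal Y\le y$ if and only if some arm is bad.

Consider a Bessel path from $0$, run until it hits $A$. It is bad if it falls to $(M-\gamma)/2$ while its running maximum is some $M\ge\gamma$. Brownian excursions of depth greater than $d$ have rate $1/d$, and the Doob transform from $\gamma$ to $A$ contributes a factor $A/\gamma$. So the path is not bad with probability
$$\frac A\gamma\exp\Big(-\int_\gamma^A\frac{2\,dM}{M+\gamma}\Big)=\frac{4\gamma A}{(\gamma+A)^2}=1-y^2. \tag{3.3}$$

After hitting $A$, each half of $w$ accumulates an exponential local time at $A$, of mean $A$. Given this local time, the excursions below $A$ form a Poisson process in which the minimum $s\in(0,A)$ has intensity $ds/(A-s)^2$. By Williams' decomposition [16, Chapter XII], the two arms of such an excursion are independent Bessel paths run to height $A-s$.

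Apply (3.3) with $(\gamma+s,A-s)$ in place of $(\gamma,A)$. Each arm is not bad with probability $1-(y-s)^2$ if $s<y$, and with probability $1$ otherwise. The rate of excursions with a bad arm is therefore
$$\kappa=\int_0^y\frac{1-(1-u^2)^2}{(1+u)^2}\,du=\frac y{1+y}-\frac{1-\gamma^3}3.$$
So one half of $w$ has no bad arm with probability
$$\frac{1-y^2}{1+A\kappa}=\frac{3\gamma}{2+\gamma^3}.$$
The two halves are independent, and (i) follows.

*Part (ii).* This is a test of Dvoretzky–Erdős type [7]. Suppose first that the integral converges, and put $r_j=2^{j+1}\varphi(2^j)+j^2$. Assume that the inequality in (ii) holds for some $h\in[2^j,2^{j+1}]$, with $j$ large. Then $Y(h)\le r_j$ by (3.1). By (3.2), one half of $W$ returns to $[0,r_j]$ after reaching $2^{j-1}$. This has probability at most $Cr_j2^{-j}$, which is summable.

Suppose now that the integral diverges. We produce exceptional wells at infinitely many scales from ruin estimates and Lévy's conditional Borel–Cantelli lemma, a scheme used for Sinai's walk in [17, 20].

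We may assume $\varphi\le1/2$. Put $r_j=2^{j-2}\varphi(2^{j+1})$ and keep only those $j$ with $r_j\ge j^2$. The series $\sum r_j2^{-j}$ still diverges. By Lemma 2.1(2), given its path up to $T_{2^j}$, the chain $W^+$ next visits $[0,r_j]$ before $T_{2^{j+1}}$ with probability at least $cr_j2^{-j}$. Almost surely, this happens for infinitely many $j$.

For such a $j$, let $v$ be the time of the visit and take $h=M(0,v)-W(v)\in[2^{j-1},2^{j+1}]$. Then (3.2) gives
$$Y(h)\le W(v)\le r_j\le h\varphi(h)-j^2.$$
We conclude by (3.1). $\square$

## 4 Proof of Proposition 3.1

A quantity is called *negligible* if it is $O(h^Ce^{-cK})$. By Lemma 2.1(3), the event
$$\mathcal R=\Big\{n(2h)\le K^2h^2,\ \ \sum_{W(x)>2h}e^{-W(x)}\le e^{-h}\Big\}$$
has a complement of negligible probability.

### 4.1 Reduction to two wells

Call $x$ *low* if $W(x)\le3K$ and *high* if $W(x)\ge h-3K$. The high points split the low points into clusters. Let $\mathcal N+1$ be the number of clusters. Thus $\mathcal N$ counts the passages from high to low made by $W^+$ and $W^-$.

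A resonant edge $x$ satisfies $|W(x)-h|\le K$ and $b_x^*\le K$. It is therefore the leftmost maximizer between two consecutive clusters. In particular there are at most $\mathcal N$ resonant edges. Since $k\le1/2$,
$$Q(g)\le\mathcal N\,n(2h)^2,\qquad Q(g)\le n(2h)^3.$$
The second bound shows that $E[Q(g);\mathcal R^c]$ is negligible.

By Lemma 2.1(2), each passage from high to low has conditional probability at most $CK/h$. A passage during which $W$ does not exceed $h+K$ has conditional probability at most $CK^2/h^2$. If $g\ne0$, at least one passage is of the second kind. Hence
$$P\{\mathcal N=i,\ g\ne0\}\le i(i+1)(CK/h)^{i+1}.$$
It follows that $E[Q(g);\mathcal R,\mathcal N\ge2]\le CK^7h$, and so
$$EQ(g)=E[Q(g);\mathcal R,\ \mathcal N=1]+o(h^2). \tag{4.1}$$

### 4.2 The spectrum of two wells

Call $a<t<b$ a *triple* if:

- $a$ is the leftmost minimizer of $W$ on $(-\infty,t]$;
- $b$ is the leftmost minimizer on $[t,\infty)$;
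- $t$ is the leftmost maximizer on $[a,b]$.

Then $a=0$ or $b=0$. With $H_1=W(t)-W(a)$ and $H_2=W(t)-W(b)$, we have
$$Y_t=|H_1-H_2|+|\min(H_1,H_2)-h|,\qquad\max_i|H_i-h|\le Y_t\le3\max_i|H_i-h|. \tag{4.2}$$
If $\mathcal N=1$ and $g\ne0$, then $g=f_t$ for a unique triple.

For a triple, define
$$Z_1=\sum_{x<t}e^{-W(x)},\qquad Z_2=\sum_{x\ge t}e^{-W(x)},\qquad R=\sum_{a\le x<b}e^{W(x)},\qquad u_i=\log(2RZ_i)-h.$$
Put
$$\psi(u_1,u_2)=\frac{e^{u_1+u_2}}{(e^{u_1}+e^{u_2})^2}\,k\big(e^{-u_1}+e^{-u_2}\big).$$
The change of variables $u=u_1-u_2$, $w=\log(e^{-u_1}+e^{-u_2})$ preserves area and turns $\psi$ into $(8\cosh^2(u/2)\cosh w)^{-1}$. Thus $\psi$ is positive and Lipschitz, and
$$\psi\le Ce^{-c(|u_1|+|u_2|)},\qquad\iint\psi=\frac\pi2. \tag{4.3}$$

**Lemma 4.1.** *On $\mathcal R\cap\{\mathcal N=1\}$, if $t$ is resonant, then $Q(f_t)-D_t^2\,\psi(u_1,u_2)$ is negligible, uniformly in $W$.*

*Proof.* On $\mathcal R$ we have $\ell_t,Z\le h^3$ and
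$$\varepsilon:=\sum_{x\text{ not low}}e^{-W(x)}\le h^3e^{-3K}.$$
Set
$$\rho=\frac{Z_1Z_2}{Z^2}\ge h^{-6}e^{-K},\qquad\lambda_*=\frac1{2ZR\rho},\qquad f=\frac{f_t}{D_t}.$$
Then $\psi(u_1,u_2)=\rho\,k(\lambda_*/\theta)$.

All low points lie strictly between the edges $l$ and $r$ associated with $t$. Therefore $\|f\|^2=\rho_t=\rho+O(\varepsilon)$. Also, the $L^2(\nu)$ distance from $f$ to $\mathbf 1_{(t,\infty)}-Z_2/Z$ is $O(\sqrt\varepsilon)$.

Define
$$\chi(y)=\frac1R\sum_{a\le x<\min(y,b)}e^{W(x)}-\frac{Z_2}Z.$$
Direct computation gives $\mathcal E(\chi)=\lambda_*\rho$.

We claim that $\|\chi-f\|$ is negligible. Let $a<y\le t$. If $[a,y)$ contains no high point, the normalized sum defining $\chi(y)$ is at most $h^3e^{-2K}$, because $R\ge e^{h-K}$. If it contains one, neither $y-1$ nor $y$ is low, because $\mathcal N=1$. Such vertices $y$ have total mass at most $\varepsilon$. The case $t<y<b$ is symmetric, and the claim follows.

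Next we apply (2.4) to $f$. The edges in $[a,b)$ contribute at most $2ZR\rho_t^2$. Let $x$ be another edge in $(l,r)$. If $x$ is not high, then $e^{W(x)}\le e^{-2K}R$. If $x$ is high, there is no low point on its side away from $t$, so $|J_f(x)|\le\varepsilon$; also $e^{W(x)}\le R$. Consequently
$$\lambda_*\|f\|_{-1}^2\le\frac{\rho_t^2+h^3(\varepsilon^2+e^{-2K})}\rho=\rho+\text{negligible}.$$

With $B=\mathcal L/\lambda_*$, these estimates show that
$$\|B^{1/2}\chi-B^{-1/2}f\|^2=\mathcal E(\chi)/\lambda_*+\lambda_*\|f\|_{-1}^2-2\langle\chi,f\rangle$$
is negligible. Apply the contraction $B^{1/2}(B+1)^{-1}$ and replace $\chi$ by $f$. We find that $\|(B-1)(B+1)^{-1}f\|$ is negligible.

Finally, $|k(u)-k(u')|\le|u-u'|/(u+u')$. By the spectral theorem, $Q(f)-k(\lambda_*/\theta)\|f\|^2$ is negligible. Multiplying by $D_t^2\le h^6$ gives the lemma. $\square$

### 4.3 Cutting the valley

Let $V^1,V^2$ be walks from $0$ with steps distributed as $\eta_0$ and $-\eta_0$ respectively, independent of each other and of $W$. A finite path $\gamma(0),\dots,\gamma(n)$ is a *slope* if $\gamma(0)\le\gamma(i)<\gamma(n)$ for all $i<n$.

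Given two paths $\gamma_1,\gamma_2$, join from left to right the left half of $W$, the path $\gamma_1$, the path $-\gamma_2$ and the right half of $W$. Translate the result so that its leftmost minimum is at the origin and has value $0$. Call it $\Gamma$, and call the three junctions $a,t,b$.

**Lemma 4.2.** *For every nonnegative measurable $\Phi$,*
$$E\sum_{\text{triples}}\Phi(W,a,t,b)=\sum_{n_1,n_2\ge1}E\big[\Phi(\Gamma,a,t,b);\ \gamma_1,\gamma_2\text{ are slopes}\big],$$
*where $\gamma_i$ is the restriction of $V^i$ to $[0,n_i]$.*

*Proof.* Consider triples with $a=0$. The path on $[0,b]$ consists of a slope followed by the negative of a slope, with $H_1\ge H_2$. It ends at $s=H_1-H_2$, and $W$ stays at or above $s$ afterwards.

The Doob transform gives this finite path its free random walk weight, multiplied by $U(s)/U(0)$. By Lemma 2.1(5), the condition on the future contributes the factor $U(0)/U(s)$ and leaves an independent copy of $W^+$. The two factors cancel, and we obtain the terms with $H_1\ge H_2$.

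The same argument applied to $W^-$ shows that triples with $b=0$ give the terms with $H_1<H_2$. $\square$

### 4.4 The renewal argument

A *rise* of $V^i$ is the piece of path between two consecutive strict ascending ladder epochs. Rises are i.i.d., with heights in $(0,L]$; let $\mu_i$ be their mean height. A rise lasts more than $n$ steps with probability $O(n^{-1/2})$. By (2.1), it goes at least $s$ below its starting level with probability $O(1/s)$.

Put $A=h-\sqrt h$. Let $q_i$ be the probability that $V^i$ reaches $A$ before becoming negative. By (2.1),
$$q_1\sim\mu_2/h,\qquad q_2\sim\mu_1/h. \tag{4.4}$$

For large $h$, a slope of $V^i$ of height at least $h-K$ splits into three parts:

- an initial piece $\xi_i$, ending at $T_A$;
- some number $j_i\ge0$ of middle rises;
- a final block $\beta_i$ of $\lfloor h^{1/4}\rfloor$ rises.

For $i=1,2$, we sample $\xi_i$ conditioned to stay nonnegative, an infinite sequence of middle rises, and $\beta_i$. All are taken independent of each other and of $W^\pm$. Let $\Sigma_i(j)$ be the total height of the first $j$ middle rises. Each pair $(j_1,j_2)$ defines a path $\Gamma$, with
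$$H_i=\operatorname{ht}(\xi_i)+\Sigma_i(j_i)+\operatorname{ht}(\beta_i).$$
Lemma 4.2 and the strong Markov property give
$$E[Q(g);\mathcal R,\mathcal N=1]=q_1q_2\sum_{j_1,j_2\ge0}E\big[Q(f_t);\ Y_t\le K,\ \mathcal C\big]. \tag{4.5}$$
On the right, $f_t$ refers to $\Gamma$ and $Y_t$ is given by (4.2). The event $\mathcal C$ says that both paths are slopes and that $\Gamma$ satisfies $\mathcal R$ and $\mathcal N=1$.

Let $\mathcal G_0$ be the event on which the following hold.

- Each of $W^+,W^-,\xi_1,\xi_2$ reaches $h^{1/4}$ within $h$ steps and does not visit $[0,4K]$ afterwards.
- Each of these four paths has at most $Kh^2$ points of height at most $2h$. For each sign, the sum of $e^{-W^\pm}$ over the points above $3h/2$ is at most $e^{-h}/2$.
- Each $\beta_i$ has height at least $K$ and lasts at most $h^{7/4}$ steps. None of its rises goes $h/4$ below its starting level.

Let $\mathcal G\subset\mathcal G_0$ require in addition that, for $i=1,2$, the first $\lfloor h^{2/3}\rfloor$ middle rises have total height greater than $2\sqrt h$, last at most $h^{7/4}$ steps in total, and each stay less than $h/4$ below its starting level.

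Lemma 2.1, the tail bounds on rises and Chebyshev's inequality give $P(\mathcal G^c)\le h^{-c}$. The event $\mathcal G_0$ does not involve the middle rises.

*The terms on $\mathcal G$.* Suppose that $\mathcal G$ holds and $Y_t\le K$. Then $\Sigma_i(j_i)\le2\sqrt h$, so $j_i<h^{2/3}$. After $\xi_i$, the $i$-th path stays above $A-h/4$. Hence both paths are slopes, and $\Gamma$ satisfies $\mathcal R$.

To the left of $t$, all low points are within distance $h$ of $a$, with no high point between them. The piece $-\xi_2$ contains no low point, since $H_2-A-L>3K$. The rest of the descent contains no high point. To the right of $b$, no low point follows a high one. Thus $\mathcal N=1$, and $\mathcal C$ holds.

All low points are within $O(h^{7/4})$ of $a$ or $b$. Under $\nu(\cdot\mid I_t^\pm)$, the vertices not adjacent to a low edge have negligible mass. Therefore
$$D_t=\Delta+O(h^{7/4}), \tag{4.6}$$
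where $\Delta\le2Kh^2$ is the sum of the durations of $\xi_1$ and $\xi_2$.

Define three partial sums:

- $R^\circ$ is the sum of $e^{\Gamma(x)-\Gamma(t)}$ over $\beta_1$ and $-\xi_2$;
- $Z_1^\circ$ is the sum of $e^{\Gamma(a)-\Gamma(x)}$ over the left half and $\xi_1$;
- $Z_2^\circ$ is the sum of $e^{\Gamma(b)-\Gamma(x)}$ over $-\beta_2$ and the right half.

They do not depend on the middle rises, and they belong to $[1,h^3]$ on $\mathcal G_0$. They differ from $Re^{-\Gamma(t)}$, $Z_1e^{\Gamma(a)}$ and $Z_2e^{\Gamma(b)}$ by at most $h^3$ terms, each at most $e^{-K}$. Up to a negligible error, therefore,
$$u_i=\Sigma_i(j_i)-s_i,\qquad s_i:=h-\operatorname{ht}(\xi_i)-\operatorname{ht}(\beta_i)-\log(2R^\circ Z_i^\circ). \tag{4.7}$$
On $\mathcal G_0$ we have $s_i\ge\sqrt h/2$, and for every $j_i$,
$$\Sigma_i(j_i)-s_i=H_i-h+O(\log h). \tag{4.8}$$

*The errors.* Put
$$\Psi=\sum_{j_1,j_2\ge0}\psi\big(\Sigma_1(j_1)-s_1,\ \Sigma_2(j_2)-s_2\big).$$
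The number of renewals in a unit interval has uniformly bounded moments. So $\Psi$ is bounded in $L^2$, and the number of pairs with $Y_t\le K$ has $L^2$ norm $O(K^2)$.

On $\mathcal C\cap\{Y_t\le K\}$ we have $Q(f_t)\le K^4h^4$. By Cauchy–Schwarz, $\mathcal G^c$ contributes $o(h^4)$ to the sum in (4.5). Likewise $E[\Delta^2\Psi;\mathcal G_0\setminus\mathcal G]=o(h^4)$. By (4.2), (4.3) and (4.8), the pairs with $Y_t>K$ make a negligible contribution to $E[\Delta^2\Psi;\mathcal G_0]$.

Combining these bounds with Lemma 4.1, (4.6) and (4.7), we obtain
$$E[Q(g);\mathcal R,\mathcal N=1]=q_1q_2\big(E[\Delta^2\Psi;\mathcal G_0]+o(h^4)\big). \tag{4.9}$$

*The main term.* Condition on everything except the middle rises. This fixes $\Delta$, $s_1$, $s_2$ and $\mathcal G_0$. Every interval of length $L$ in $[0,\infty)$ contains a renewal, so on $\mathcal G_0$ the conditional mean of $\Psi$ lies between two positive constants.

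If $\eta_0$ is non-arithmetic, so are both ladder heights. Indeed, if the ascending heights lay in $a\mathbb Z$, so would all positive steps. A negative step followed by positive steps then shows the same for negative steps.

Blackwell's renewal theorem [8, Chapter XI] says that the renewal measure of $\Sigma_i$, shifted by $s_i\to\infty$, converges vaguely to Lebesgue measure divided by $\mu_i$. By (4.3), the conditional mean of $\Psi$ thus tends to $\pi/(2\mu_1\mu_2)$, uniformly on $\mathcal G_0$.

In all cases, Lemma 2.1 and (2.2) give
$$E[\Delta^2;\mathcal G_0]\sim\frac8{15}\,\frac{h^4}{\sigma^4}.$$
Insert this and (4.4) into (4.9). The result is of order $h^2$, and in the non-arithmetic case it is equivalent to
$$\frac{\mu_1\mu_2}{h^2}\cdot\frac{8h^4}{15\sigma^4}\cdot\frac\pi{2\mu_1\mu_2}=\frac{4\pi}{15\sigma^4}\,h^2.$$
Together with (4.1), this proves the proposition. $\square$

## 5 Proof of Proposition 3.2

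In this section $h=\log N$. Following Neveu and Pitman [15], call $b$ an *$h$-minimum* of $V$ if both of the following hold:

- to the right of $b$, the path reaches $V(b)+h$ before going below $V(b)$;
- to the left of $b$, it reaches $V(b)+h$ before returning to or below $V(b)$.

Cut $\mathbb Z$ at the leftmost maximizer between each two consecutive $h$-minima. Let $(t^-,t^+]$ be the cell containing $0$, and let $b$ be its $h$-minimum. Let $y^-<0<y^+$ be the points nearest to $0$ with $V(b+y^\pm)\ge V(b)+h$.

### 5.1 The walk in its cell

We use the standard description of Sinai's valley ([18], [19, Section 2.5]), which follows from Donsker's theorem. For every $\varepsilon'>0$ there is $\varepsilon>0$ such that, for large $N$, the following hold with probability at least $1-\varepsilon'$.

1. $t^+-t^-\le h^3$ and $V(t^\pm)\ge V(b)+(1+\varepsilon)h$.
2. At the endpoint of the cell lying on the same side of $b$ as $0$, the potential exceeds its maximum between $0$ and $b$ by at least $\varepsilon h$.
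3. $V(y)-V(x)\le(1-\varepsilon)h$ whenever $x\in[t^-,t^+]$ and $y$ lies between $x$ and $b$.
4. $V\ge V(b)+\varepsilon h$ on $[t^-,t^+]\setminus[b+y^-,b+y^+]$.

By (1) and (2), the walk hits $b$ before $\{t^-,t^++1\}$, except with quenched probability $O(h^3N^{-\varepsilon})$. By (1), each excursion from $b$ reaches this set with probability $O(N^{-1-\varepsilon})$. Up to time $N$, we may therefore replace the walk by the chain reflected at $t^-$ and $t^++1$. Let $\nu_N$ be its invariant probability.

By (3), the reflected chain hits $b$ in mean time $O(h^6N^{1-\varepsilon})$ from any starting point. Write $\bar q(x)=q(\tau_x\omega)$, and let $u(x)$ be the mean of the sum of $\bar q-\nu_N(\bar q)$ along the chain, from $x$ until it hits $b$. Then $u$ solves the Poisson equation for $\bar q-\nu_N(\bar q)$, and $\|u\|_\infty=O(h^6N^{1-\varepsilon})$. Telescoping gives
$$\frac1N\sum_{n<N}E_\omega\,\bar q(X_n)-\nu_N(\bar q)\to0\quad\text{in probability.}$$
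By (4), the $\nu_N$-mass outside $[b+y^-,b+y^+]$ tends to $0$ in probability.

### 5.2 The potential seen from the bottom

Let $\mathcal B$ be the event that $0$ is an $h$-minimum, and let $\Lambda$ be the length of its cell. By translation invariance, for bounded $\Phi$,
$$E\,\Phi\big(V(b+\cdot)-V(b)\big)=E[\Lambda\,\Phi(V);\mathcal B].$$

On $\mathcal B$, the point $t^+$ is the leftmost maximizer of $V$ between $y^+$ and the first later point where $V$ is at least $h$ below its running maximum. The point $t^-$ has the analogous description. Hence $\Lambda=y^+-y^-+\Lambda'$, where $\Lambda'\ge0$ is independent of the path on $[y^-,y^+]$.

By Lemma 2.1(1), the law of $V(b+\cdot)-V(b)$ on $[y^-,y^+]$ therefore has density
$$(1+O(1/h))\,\frac{y^+-y^-+E\Lambda'}{E(y^+-y^-)+E\Lambda'}$$
with respect to the law of $W$ stopped on each side upon reaching $h$. In this formula, $y^\pm$ are computed for $W$.

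By Lemma 2.1(4), these densities are bounded in $L^2$. By the same lemma and the Markov property, their conditional means given $W$ on a fixed interval $[-j,j]$ tend to $1$ in $L^1$. Thus $V(b+\cdot)-V(b)$ converges in law to $W$ on every fixed interval.

The $L^2$ bound and $Z<\infty$ also show that
$$\sum_{x\in[y^-,y^+],\ |x|>j}e^{-(V(b+x)-V(b))}$$
tends to $0$ in probability as $j\to\infty$, uniformly in large $N$. Since $q$ is a uniform limit of continuous functions of finitely many coordinates, $\nu_N(\bar q)$ converges in law to $\sum_x\nu(x)q(\tau_x\tilde\omega)$. $\square$
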